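\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\de{\delta}
\def\M{{\mathfrak M}}
\def\X{{\mathcal X}}
\def\N{{\mathcal N}}
\def\J{{\mathcal J}}
\def\Z{{\mathbb Z}}
\def\Aut{\operatorname{Aut}}
\def\gr{\operatorname{gr}}
\def\Tr{\mathrm{Tr}}
\def\Proof{{\sl Proof.}\ }

\title{Higher relations for automorphism groups of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a free algebra of rank $n$ in a homogeneous Nielsen-Schreier variety over a field $F$. We prove that the coset complex of the block triangular subgroups of $\Aut A$ is contractible. Its simple connectivity already gives Umirbaev's presentation of $\Aut A$. We deduce that $\Aut A$ has the integral homology of $GL_n(F)$ when $F$ is infinite, and that finite solvable subgroups of order invertible in $F$ are linearizable. These results apply to free Lie algebras of every finite rank.
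\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of the polynomial algebra in two variables is an amalgamated product of its affine and triangular subgroups \cite{Jung,Kulk}, and so it acts on a tree. In three variables and characteristic $0$, defining relations of the tame group were found by U.~Umirbaev \cite{Umi3} and put in the form of an amalgam of three subgroups by D.~Wright \cite{Wright}. S.~Lamy and P.~Przytycki proved that the corresponding $2$-complex is contractible \cite{LP1}. They also constructed a space of monomial valuations, which in this case is $\mathrm{CAT}(0)$ \cite{LP2}.

A variety is called Nielsen-Schreier if its free algebras have only free subalgebras. The classical examples are the varieties of all nonassociative algebras \cite{Kurosh}, of commutative and of anticommutative algebras \cite{Shirshov2}, and of Lie algebras \cite{Shirshov1,Witt}. Infinitely many others were found in \cite{DU}. Let $A$ be a free algebra of rank $n$ in a homogeneous Nielsen-Schreier variety over a field $F$. P.~Cohn \cite{Cohn}, for Lie algebras, and J.~Lewin \cite{Lewin}, in general, proved that $\Aut A$ is generated by elementary automorphisms. Umirbaev \cite{Umi} found defining relations between these generators. For free Lie and anticommutative algebras of rank $3$, the group is an amalgamated product of two subgroups \cite{ANU}.

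Following H.~Abels and S.~Holz \cite{AH}, generators and relations can be viewed as the first two steps of an infinite sequence. Consider the nerve $\N$ of the covering of $\Aut A$ by the cosets of its $2^{n-1}$ block triangular subgroups. The theorem of Cohn and Lewin says that $\N$ is connected, and Umirbaev's theorem follows from the simple connectivity of $\N$. In this paper we prove that $\N$ is contractible, for every $n$ and every $F$. To do so we construct a contractible $n$-dimensional complex $\X$ on which $\Aut A$ acts, and in which the fixed set of every subgroup is empty or contractible (Theorem \ref{t1}).

This gives a shorter presentation of $\Aut A$ (Theorem \ref{t2}). It also determines the homology in all degrees: for infinite $F$, the inclusion $GL_n(F)\subseteq\Aut A$ is an isomorphism on integral homology (Theorem \ref{t3}).

The statement on fixed sets bears on the linearization problem. Finite groups of automorphisms of free Lie algebras of rank $3$ are linearizable in characteristic $0$ \cite{Shevelin}, and so are reductive groups (see \cite{ANU,NU}). For arbitrary rank the question about finite groups is recorded as open in \cite{NU}, where a nonlinearizable action of $S_3$ on a free metabelian Lie algebra is constructed. We prove linearizability in every rank for finite solvable groups of order invertible in $F$, and for tori. For free nonassociative, commutative and anticommutative algebras we prove it for all finite groups of order invertible in $F$, and for all reductive groups in characteristic $0$ (Theorem \ref{t4} and Corollary \ref{c4}). We do not settle the case of nonsolvable groups acting on free Lie algebras of rank $n\geq4$.

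Several ideas are borrowed. The vertices of $\X$ are the analogues, with integer weights, of the valuations of \cite{LP2}. The contraction of $\X$ by means of a greatest elementary step was suggested by M.~Stein's argument for Thompson's groups \cite{Stein}. The homology computation follows the pattern of the work of C.~Soul\'e \cite{Soule} and K.~Knudson \cite{Knudson} on $SL_n(F[t])$.

Section 2 introduces the block triangular subgroups. Section 3 studies degree functions and their reductions, and Section 4 contains the main result. Relations and homology are treated in Section 5, and fixed points in Section 6.

\section{Block triangular subgroups}

An algebra is a vector space over $F$ with finitely many multilinear operations, each of arity at least $2$. In the case of a single multiplication we also allow varieties of unital algebras. Then subalgebras and homomorphisms are unital, and $1$ is a monomial of length $0$.

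Throughout, $\M$ is a nontrivial Nielsen-Schreier variety which is homogeneous, that is, its free algebras are graded by the multidegree in the free generators. Homogeneity is automatic if $F$ is infinite. Let $A$ be the free algebra of $\M$ on $x_1,\ldots,x_n$, and put $G=\Aut A$. Angle brackets denote the subalgebra generated by a set. Put
\[
V_r=Fx_1+\ldots+Fx_r,\qquad A_r=\langle x_1,\ldots,x_r\rangle,\qquad 0\leq r\leq n.
\]

A {\em basis} of $A$ is an ordered free generating set $f=(f_1,\ldots,f_n)$. We identify it with the automorphism $x_i\mapsto f_i$. The automorphisms preserving $V_n$ form the subgroup $GL_n=GL_n(F)$. A subset of $G$ is {\em bounded} if the degrees of the coordinates of its elements are bounded.

A subset $I\subseteq\{1,\ldots,n-1\}$ divides $\{1,\ldots,n\}$ into consecutive {\em blocks}, with a cut after each element of $I$. Write the block containing $i$ as $\{r_I(i)+1,\ldots,s_I(i)\}$, and let $L_I\subseteq GL_n$ be the block diagonal subgroup. The {\em block triangular subgroup} $T_I$ consists of the automorphisms
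\begin{equation}\label{f1}
(\ell_1+p_1,\ldots,\ell_n+p_n),\qquad (\ell_1,\ldots,\ell_n)\in L_I,\quad p_i\in A_{r_I(i)}.
\end{equation}
Thus $T_I=U_I\rtimes L_I$, where $U_I$ is defined by $\ell_i=x_i$ for all $i$. The group $T_\emptyset$ is the linear group, or the affine group in the unital case. The group $\Tr=T_{\{1,\ldots,n-1\}}$ is the triangular group.

\begin{lm}\label{l1}
Let $\J$ be a nonempty family of subsets of $\{1,\ldots,n-1\}$, let $K$ be its union, and put $r(i)=\min_{I\in\J}r_I(i)$. Then $T_\J=\bigcap_{I\in\J}T_I$ consists of all tuples $(\ell_1+p_1,\ldots,\ell_n+p_n)$ with
\[
(\ell_1,\ldots,\ell_n)\in L_K,\qquad p_i\in M_i=V_{r_K(i)}+A_{r(i)}.
\]
The space $M_i$ depends only on the block of $K$ containing $i$. In particular, $T_\J=(T_\J\cap\Tr)\,L_K$.
\end{lm}
\Proof
A tuple belongs to $T_I$ if and only if its matrix of linear terms is invertible and its $i$th coordinate lies in $V_{s_I(i)}+A_{r_I(i)}$ for all $i$. These spaces are sums of multihomogeneous components, and their intersection over $I\in\J$ is $V_{s_K(i)}+A_{r(i)}$. This gives the description of $T_\J$, and the other statements follow from it. $\Box$

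\smallskip

Let $\N$ be the simplicial complex whose vertices are the pairs $(I,gT_I)$, $g\in G$, and whose simplices are the finite sets of vertices such that the cosets have a common element. The group $G$ acts on $\N$. Every simplex is a translate of exactly one simplex of the form $\{(I,T_I)\mid I\in\J\}$, and the stabilizer of the latter is $T_\J$.

We use two facts from \cite[Theorems 1.4 and 2.4]{AH}.
\begin{itemize}
\item[(N1)] $\N$ is homotopy equivalent to the complex whose simplices are the finite subsets of $G$ contained in a coset $gT_I$.
\item[(N2)] $\N$ is connected if and only if the $T_I$ generate $G$. It is simply connected if and only if $G$ is the free product of the $T_I$ amalgamated along their pairwise intersections.
\end{itemize}

\section{Reductions of degree functions}

A {\em weight} is a tuple $w=(w_1,\ldots,w_n)$ of positive integers. For a basis $f$, assigning degree $w_i$ to $f_i$ defines a grading of $A$. Denote by $\deg_{f,w}a$ the highest degree of a nonzero component of $a$, with $\deg_{f,w}0=-\infty$. Functions of the form $\de=\deg_{f,w}$ are called {\em degree functions}, and $f$ is said to be {\em adapted} to $\de$. We abbreviate $\deg_{(x_1,\ldots,x_n),w}$ to $\deg_w$.

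The group $G$ acts on degree functions by $(g\de)(a)=\de(g^{-1}a)$, so that $g\deg_{f,w}=\deg_{gf,w}$. We order them pointwise. Since every degree function is subadditive on products,
\begin{equation}\label{f2}
\de\leq\deg_{f,w}\quad\Longleftrightarrow\quad \de(f_i)\leq w_i\ \text{ for all } i.
\end{equation}

The finite dimensional spaces $A(\de,d)=\{a\mid\de(a)\leq d\}$ filter $A$. The associated graded algebra $\gr_\de A$ is freely generated by the leading forms $\overline{f_i}$ of any adapted basis. For a graded algebra $B$, let $B^+$ be its part of positive degree, and let $Q(B)=B^+/(B^+)^2$ be the quotient by the span of all products of elements of $B^+$. The graded space $Q(\gr_\de A)$ has a basis with degrees $w_1,\ldots,w_n$. Hence $\de$ determines its weight up to order, and
\[
|\de|=w_1+\ldots+w_n
\]
is well defined and $G$-invariant.

The next lemma is the weighted form of the Nielsen property \cite{Lewin}. It is the only place where the Nielsen-Schreier hypothesis is used directly.

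\begin{lm}\label{l2}
Let $B$ be a free algebra of $\M$ of finite rank, graded by positive weights on its free generators. Let $g_1,\ldots,g_k$ be homogeneous elements of positive degree, none of which lies in the subalgebra generated by the others. Then they freely generate $C=\langle g_1,\ldots,g_k\rangle$. In particular, homogeneous elements whose classes form a basis of $Q(B)$ freely generate $B$.
\end{lm}
\Proof
A homogeneous linear dependence between the $g_i$ modulo $(C^+)^2$ would express one of them through the others. Hence $\dim Q(C)=k$. The algebra $C$ has a free generating set $Y$. Subtracting constants in the unital case, we may assume that $Y\subseteq C^+$, and then $|Y|=\dim Q(C)=k$.

Let $\varphi$ be the endomorphism of $C$ sending the elements of $Y$ to $g_1,\ldots,g_k$, and let $C_m$ be the span of the monomials in $Y$ of length at least $m$. Since $\varphi$ is surjective and preserves $C_m$, it is bijective on the finite dimensional space $C/C_m$. As $\bigcap_m C_m=0$, it is injective.

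Finally, homogeneous elements which give a basis of $Q(B)$ satisfy the hypothesis, and they generate $B$ by induction on the degree. $\Box$

\begin{lm}\label{l3}
Let $\de$ be a degree function, and let $g_1,\ldots,g_n\in A$ have positive degrees. If the classes of their leading forms are a basis of $Q(\gr_\de A)$, then $(g_1,\ldots,g_n)$ is a basis adapted to $\de$.
\end{lm}
\Proof
By Lemma \ref{l2}, the leading forms freely generate $\gr_\de A$. So the $g_i$ generate $A$, by induction on $\de$. Give the $i$th variable the weight $\de(g_i)$, and let $p\neq0$ be a polynomial of weighted degree $d$. Its highest component does not vanish at $\overline{g_1},\ldots,\overline{g_n}$, and therefore $\de(p(g_1,\ldots,g_n))=d$. $\Box$

\smallskip

If $\de\leq\eta$, then the inclusions $A(\eta,d)\subseteq A(\de,d)$ induce a graded homomorphism $\gr_\eta A\to\gr_\de A$. The $\eta$-leading form of $a\neq0$ lies in its kernel if and only if $\de(a)<\eta(a)$.

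\begin{lm}\label{l4}
Let $\de_0\leq\ldots\leq\de_k\leq\eta$ be degree functions. There exist a basis $f$ adapted to $\eta$ and subsets $S_0\supseteq\ldots\supseteq S_k$ of $\{1,\ldots,n\}$ such that the kernel of $\pi_j:\gr_\eta A\to\gr_{\de_j}A$ is the ideal generated by the $\overline{f_i}$, $i\in S_j$.
\end{lm}
\Proof
Let $y_1,\ldots,y_n$ be homogeneous free generators of $\gr_\eta A$. Choose $S_k$ maximal such that the elements $\pi_k(y_l)$, $l\notin S_k$, generate the image of $\pi_k$. Put $B'=\langle y_l\mid l\notin S_k\rangle$. By Lemma \ref{l2}, $\pi_k$ is injective on $B'$. For $i\in S_k$ choose $p_i\in B'$, homogeneous of the same degree as $y_i$, with $\pi_k(p_i)=\pi_k(y_i)$, and replace $y_i$ by $y_i-p_i$. The algebra $\gr_\eta A$ is the direct sum of $B'$ and the ideal generated by the new $y_i$, $i\in S_k$. Hence this ideal is $\ker\pi_k$.

The map $\pi_{k-1}$ factors through $\pi_k$. Apply the same procedure to its restriction to $B'$. This changes only the generators of $B'$, and it produces $S_{k-1}\supseteq S_k$. Continue in this way down to $\pi_0$. Then lift the resulting generators to $A$ and use Lemma \ref{l3}. $\Box$

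\smallskip

Let $e_S\in\{0,1\}^n$ be the indicator vector of $S$. We write $\zeta\preceq\eta$, and call $\zeta$ an {\em elementary reduction} of $\eta$, if
\[
\eta=\deg_{f,w},\qquad \zeta=\deg_{f,w-e_S}
\]
for some basis $f$ and some weights $w$ and $w-e_S$. Note that $|\zeta|<|\eta|$ unless $\zeta=\eta$.

The following lemma is the key step. It shows that there is a canonical way to reduce one degree function towards another.

\begin{lm}\label{l5}
Let $\de\leq\eta$. Among the degree functions $\theta$ such that
\begin{equation}\label{f3}
\theta\leq\eta,\qquad\text{and}\qquad \theta(a)<\eta(a)\ \text{ whenever }\ \de(a)<\eta(a),
\end{equation}
there is a greatest one, $c(\de,\eta)$. Namely, if $\eta=\deg_{f,w}$ and the kernel of $\gr_\eta A\to\gr_\de A$ is generated by the $\overline{f_i}$, $i\in S$, then $c(\de,\eta)=\deg_{f,w-e_S}$. Moreover:
\begin{itemize}
\item[(1)] $\de\leq c(\de,\eta)\preceq\eta$, and $c(\de,\eta)\neq\eta$ if $\de\neq\eta$;
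\item[(2)] $c(g\de,g\eta)=g\,c(\de,\eta)$ for all $g\in G$;
\item[(3)] $c(\de,\eta)\leq c(\de',\eta)$ if $\de\leq\de'\leq\eta$;
\item[(4)] $\de\preceq\eta$ if and only if $c(\de,\eta)=\de$.
\end{itemize}
\end{lm}
\Proof
Such $f$ and $S$ exist by Lemma \ref{l4}. For $i\in S$ we have $1\leq\de(f_i)<w_i$, so $w-e_S$ is a weight. Put $c=\deg_{f,w-e_S}\leq\eta$. If $\de(a)<\eta(a)$, then the $\eta$-highest component of $a$ is a combination of monomials in $f$, each of which contains some $f_i$ with $i\in S$. Hence $c(a)<\eta(a)$, and $c$ satisfies (\ref{f3}). If $\theta$ satisfies (\ref{f3}), then $\theta(f_i)\leq w_i$ for all $i$, with strict inequality for $i\in S$. So $\theta\leq c$ by (\ref{f2}).

Statement (1) holds because both $\de$ and $c$ satisfy (\ref{f3}). Statement (2) is clear from (\ref{f3}). For (3), note that $c(\de,\eta)$ satisfies (\ref{f3}) with $\de'$ in place of $\de$. For (4), suppose that $\de=\deg_{g,v-e_R}$ and $\eta=\deg_{g,v}$. Then (\ref{f3}) gives $c(g_i)\leq\de(g_i)$ for all $i$. So $c\leq\de$, and $c=\de$ by (1). The converse is contained in (1). $\Box$

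\smallskip

For weights $v\leq w$, the lemma gives
\begin{equation}\label{f4}
c(\deg_v,\deg_w)=\deg_u,\qquad u_i=\max(v_i,w_i-1).
\end{equation}

Call a weight {\em ordered} if $w_1\leq\ldots\leq w_n$.

\begin{lm}\label{l6}
Let $\zeta_0\leq\ldots\leq\zeta_k$ be elementary reductions of $\eta$. Then $\zeta_i\preceq\zeta_j$ for $i\leq j$. There is a basis adapted to all of $\zeta_0,\ldots,\zeta_k,\eta$ in which all their weights are ordered.
\end{lm}
\Proof
By Lemmas \ref{l4} and \ref{l5}, we have $\eta=\deg_{f,w}$ and $\zeta_j=\deg_{f,w-e_{S_j}}$, with $S_0\supseteq\ldots\supseteq S_k$. This proves the first statement. Arrange the $f_i$ so that $w$ is ordered and so that, among indices with equal $w_i$, those lying in more of the sets $S_j$ come first. Then every $w-e_{S_j}$ is ordered. $\Box$

\smallskip

Denote by $G_w$ the stabilizer of $\deg_w$. By (\ref{f2}), a subgroup $\Gamma$ lies in $G_w$ if and only if
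\begin{equation}\label{f5}
\deg_w\gamma(x_i)\leq w_i\qquad\text{for all }\gamma\in\Gamma\text{ and all }i.
\end{equation}

\begin{lm}\label{l7}
If $w$ is ordered, then $G_w\subseteq T_I$, where $I=\{i\mid w_i<w_{i+1}\}$. Conversely, every bounded subset of any $T_I$ lies in $G_w$ for some ordered $w$.
\end{lm}
\Proof
A monomial of weight at most $w_i$ is either a variable from the block of $i$ or a monomial in variables from earlier blocks. So every $g\in G_w$ has the form (\ref{f1}). Its block diagonal part is invertible, being the map induced by $g$ on $Q(\gr_{\deg_w}A)$.

Conversely, let $D\geq2$ bound the degrees in a subset of $T_I$, and give the consecutive blocks the weights $1,D,D^2,\ldots$. For $g$ in this subset, $\deg_w g(x_i)=w_i$, and the class of the leading form of $g(x_i)$ is that of $\ell_i$. By Lemma \ref{l3}, $g\deg_w=\deg_w$. $\Box$

\section{The main result}

Let $\X$ be the simplicial complex whose vertices are the degree functions, a finite set of vertices being a simplex if any two of them are comparable under $\preceq$. For a set $Z$ of vertices, $\X(Z)$ denotes the full subcomplex on $Z$.

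The vertices of a simplex have distinct values of $|\cdot|$, which differ by at most $n$. It follows that $\dim\X=n$. It also follows that an element of $G$ preserving a simplex fixes its vertices. Thus the fixed set $\X^H$ of a subgroup $H$ is the full subcomplex on the vertices fixed by $H$.

Let $C$ be the full subcomplex on the vertices $\deg_w$ with $w$ ordered. By Lemma \ref{l6}, the translates $gC$ cover $\X$. Every orbit of vertices meets $C$ exactly once.

\begin{theor}\label{t1}
Let $A$ be a free algebra of finite rank in a homogeneous Nielsen-Schreier variety over an arbitrary field. Then the complexes $\N$ and $\X$ are contractible. Moreover, for every subgroup $H\subseteq\Aut A$, the complex $\X^H$ is empty or contractible.
\end{theor}

The proof rests on two lemmas.

\begin{lm}\label{l8}
Let $Z$ be a set of degree functions with a least element $z$, such that $c(z,\eta)\in Z$ for all $\eta\in Z$. Then $\X(Z)$ is contractible.
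\end{lm}
\Proof
Put $Z_m=\{\eta\in Z\mid|\eta|\leq m\}$. By Lemma \ref{l5}(1), a vertex of $Z$ different from $z$ cannot minimize $|\cdot|$ on $Z$. So $Z_{|z|}=\{z\}$.

Let $m>|z|$. No two vertices of $Z_m\setminus Z_{m-1}$ are adjacent. Hence $\X(Z_m)$ is obtained from $\X(Z_{m-1})$ by attaching, for each such vertex $\eta$, a cone over the full subcomplex $\Lambda$ on
\[
\{\zeta\in Z\mid\zeta\preceq\eta,\ \zeta\neq\eta\}.
\]
This set contains $c=c(z,\eta)$. For any $\zeta$ in it, Lemma \ref{l5}(3),(4) gives
\[
c\leq c(\zeta,\eta)=\zeta,
\]
and then $c\preceq\zeta$ by Lemma \ref{l6}. Thus $\Lambda$ is itself a cone with apex $c$. Therefore each inclusion $\X(Z_{m-1})\subseteq\X(Z_m)$ is a homotopy equivalence, and the union of these complexes is contractible. $\Box$

\begin{lm}\label{l9}
Let $\Gamma$ be a subgroup of $G$, and let $u$ be a weight. Let $W$ be the set of ordered weights $w$ with $\Gamma\subseteq G_w$, and put $W_u=\{w\in W\mid w\geq u\}$. If $W\neq\emptyset$, then the full subcomplex on $\{\deg_w\mid w\in W_u\}$ is nonempty and contractible. In particular, this holds for $W=W_{(1,\ldots,1)}$.
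\end{lm}
\Proof
The set $W$ is closed under multiplication by positive integers, so $W_u\neq\emptyset$. By (\ref{f5}) and the inequality $\deg_{\min(v,w)}\leq\min(\deg_v,\deg_w)$, the set $W_u$ is closed under coordinatewise minima. Hence it has a least element $v$. For $w\in W_u$, formula (\ref{f4}) shows that $c(\deg_v,\deg_w)$ is a vertex of $C$ whose weight is at least $u$. This vertex is fixed by $\Gamma$, by Lemma \ref{l5}(2). So Lemma \ref{l8} applies. $\Box$

\medskip

{\bf Proof of Theorem \ref{t1}.}
We use the nerve theorem \cite[Theorem 10.6]{Bjorner}: if a simplicial complex is covered by subcomplexes all of whose nonempty finite intersections are contractible, then it is homotopy equivalent to the nerve of the covering.

Suppose that $H$ fixes a vertex $z$. Let $Y$ be the full subcomplex on the vertices $\eta\geq z$ fixed by $H$. It is contractible by Lemmas \ref{l5}(2) and \ref{l8}. Cover $\X^H$ by the subcomplexes $gC\cap\X^H$, and cover $Y$ by the subcomplexes $gC\cap Y$, where $g\in G$.

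Take $g_0,\ldots,g_k\in G$, and let $\Gamma$ be the subgroup generated by $g_0^{-1}Hg_0$ and all $g_0^{-1}g_j$. Define $W$ as in Lemma \ref{l9}, and put $u_i=z(g_0(x_i))$. Since a vertex determines its ordered weight, the intersection
\[
g_0C\cap\ldots\cap g_kC\cap\X^H
\]
is the full subcomplex on $\{g_0\deg_w\mid w\in W\}$. By (\ref{f2}), its intersection with $Y$ is the full subcomplex on $\{g_0\deg_w\mid w\in W_u\}$. By Lemma \ref{l9}, these two complexes are both empty or both contractible. Consequently, the two coverings have the same nerve, and this nerve is homotopy equivalent both to $\X^H$ and to $Y$. Hence $\X^H$ is contractible.

For $H=1$ we obtain that $\X$ is contractible. In this case $\{g_0,\ldots,g_k\}$ is a simplex of the nerve if and only if all $g_0^{-1}g_j$ lie in one group $G_w$ with $w$ ordered. By Lemma \ref{l7}, this means that $g_0,\ldots,g_k$ lie in one coset of some $T_I$. By (N1), the complex $\N$ is contractible. $\Box$

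\section{Defining relations and homology}

For $0\neq\a\in F$ and $f\in\langle x_j\mid j\neq i\rangle$, let $\s(i,\a,f)$ be the elementary automorphism which sends $x_i$ to $\a x_i+f$ and fixes the other variables. Let $\tau_i\in GL_n$ be the transposition of $x_i$ and $x_{i+1}$.

\begin{theor}\label{t2}
The group $\Aut A$ is the free product of the groups $T_I$ amalgamated along their pairwise intersections. It is also the quotient of the amalgamated product $GL_n*_{GL_n\cap\Tr}\Tr$ by the relations
\begin{equation}\label{f6}
\tau_i\,\s\,\tau_i=\s',
\end{equation}
where $\s$ and $\s'$ are triangular automorphisms of the form $\s(j,1,f)$ for which (\ref{f6}) holds in $\Aut A$.
\end{theor}
\Proof
The first statement follows from Theorem \ref{t1} and (N2).

Let $\widetilde G$ be the quotient in the second statement. The group $L_I$ is generated by $L_I\cap\Tr$ and the $\tau_i$ with $i\notin I$. The group $U_I\subseteq\Tr$ is generated by the $\s(j,1,f)$ with $f\in A_{r_I(j)}$, and these $\tau_i$ permute these generators by conjugation. So the action of $L_I$ on $U_I$ is respected in $\widetilde G$. Hence the natural maps of $U_I$ and $L_I$ to $\widetilde G$ define a homomorphism $T_I\to\widetilde G$. It agrees with the natural maps on $T_I\cap\Tr$ and on $T_I\cap GL_n$.

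By Lemma \ref{l1}, these homomorphisms agree on pairwise intersections. They therefore define a homomorphism $G\to\widetilde G$, which is inverse to the natural map $\widetilde G\to G$. $\Box$

\smallskip

For free Lie algebras of rank $3$ we have $T_{\{1\}}\subseteq GL_3$ and $\Tr\subseteq T_{\{2\}}$. The first statement then becomes the decomposition of \cite{ANU} over a field. The main theorem of \cite{Umi} is recovered as follows.

\begin{co}[Umirbaev]\label{c1}
Put $(ks)=\s(s,-1,x_k)\s(k,1,-x_s)\s(s,1,x_k)$. The group $\Aut A$ is defined on the elementary automorphisms by the relations
\begin{align*}
\s(i,\a,f)\s(i,\b,g)&=\s(i,\a\b,\b f+g),\\
\s(i,\a,f)^{-1}\s(j,\b,g)\s(i,\a,f)&=\s(j,\b,\s(i,\a,f)^{-1}(g)),\\
(ks)^{-1}\s(i,\a,f)(ks)&=\s(j,\a,(ks)(f)).
\end{align*}
In the second relation $i\neq j$ and $f$ does not involve $x_j$. In the third, $x_j=(ks)(x_i)$.
\end{co}
\Proof
Let $G'$ be the group with this presentation. By \cite[Lemma 2]{Umi}, the same relations between affine generators define the affine group, so there is a natural homomorphism $GL_n\to G'$. The group $\Tr$ is the iterated semidirect product of the groups $\{\s(i,\a,f)\mid f\in A_{i-1}\}$, so the first two relations give a homomorphism $\Tr\to G'$. These maps agree on $GL_n\cap\Tr$, and the third relation implies (\ref{f6}). By Theorem \ref{t2} we obtain a homomorphism $G\to G'$. It is onto by the third relation, and its composite with $G'\to G$ is the identity. $\Box$

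\smallskip

The next result uses the acyclicity of $\N$ in all dimensions. All groups are regarded as discrete.

\begin{theor}\label{t3}
If $F$ is infinite, then the inclusion $GL_n(F)\subseteq\Aut A$ induces isomorphisms
\[
H_q(GL_n(F),\Z)\cong H_q(\Aut A,\Z)\qquad\text{for all }q\geq0.
\]
If $F$ is finite of characteristic $p$, the same holds with coefficients in $\Z[1/p]$.
\end{theor}
\Proof
It suffices to prove the statement with coefficients in a prime field $k$, where $\operatorname{char}k\neq p$ if $F$ is finite. For every vector space $M$ over $F$, with $F^*$ acting by scalar multiplication,
\begin{equation}\label{f7}
H_i(F^*,H_j(M,k))=0\qquad\text{for all } i\geq0,\ j>0.
\end{equation}
For infinite $F$ this is Suslin's vanishing lemma (\cite[\S1]{Suslin}, see also \cite[\S1]{NS}). For finite $F$ we already have $H_j(M,k)=0$.

Let $\J$ and $K$ be as in Lemma \ref{l1}, and put $P_\J=T_\J\cap GL_n$. Let $R$ be either $T_\J$ or $P_\J$. In both cases $R$ consists of the tuples $(\ell_i+p_i)$ with $\ell\in L_K$ and $p_i\in M_i$, where $M_i$ is a subspace of $A_{r_K(i)}$ depending only on the block of $i$. We show by induction on the number of blocks that, for any group of this form, the inclusion $L_K\subseteq R$ is an isomorphism on homology.

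Let the last block have size $m$. Then
\[
R=M\rtimes(R'\times GL_m),
\]
where $R'$ is a group of the same form in the first $n-m$ variables, and $M\cong M_n^{\oplus m}$ consists of the automorphisms $x_i\mapsto x_i+p_i$ of the last block. The scalar subgroup $F^*\subseteq GL_m$ is central in $R'\times GL_m$, and $t\in F^*$ acts on $M$ as multiplication by $t^{-1}$. By (\ref{f7}) and the Hochschild-Serre spectral sequence for this central subgroup,
\[
H_i(R'\times GL_m,H_j(M,k))=0\qquad\text{for } j>0.
\]
The spectral sequence for $M\lhd R$ now shows that $R'\times GL_m\subseteq R$ is an isomorphism on homology. The K\"unneth formula completes the induction. It follows that $P_\J\subseteq T_\J$ is an isomorphism on homology for every $\J$.

Let $\N'$ be the complex defined like $\N$ from the subgroups $T_I\cap GL_n$ of $GL_n$. It is a cone, because $T_\emptyset\supseteq GL_n$. Since $\N$ is also contractible, we have the spectral sequences \cite[VII.7]{Brown}
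\[
\bigoplus_{|\J|=i+1}H_j(P_\J,k)\Rightarrow H_{i+j}(GL_n,k),\qquad
\bigoplus_{|\J|=i+1}H_j(T_\J,k)\Rightarrow H_{i+j}(G,k).
\]
The natural equivariant map $\N'\to\N$ induces an isomorphism of their first pages, and hence of their limits. $\Box$

\smallskip

For finite fields the integral statement is false in general. Let $A$ be the free nonassociative algebra of rank $2$ over ${\mathbb F}_2$, without unit. Then $\Tr$ is an infinite abelian group and $|GL_2\cap\Tr|=2$. By Theorem \ref{t2}, $G=GL_2*_{GL_2\cap\Tr}\Tr$. So $G$ maps onto $\Tr/(GL_2\cap\Tr)$, and $H_1(G,\Z)$ is infinite.

\begin{co}\label{c2}
If $F$ is infinite, then $H_q(\Aut A_r,\Z)\to H_q(\Aut A_{r+1},\Z)$ is an isomorphism for all $r\geq q$, where $A_r$ is the free algebra of $\M$ of rank $r$.
\end{co}
\Proof
The same statement holds for the groups $GL_r(F)$ \cite{Suslin}, and Theorem \ref{t3} applies. $\Box$

\section{Fixed points and linearization}

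A subgroup which fixes a vertex $\de$ is bounded, since it preserves the finite dimensional spaces $A(\de,d)$. We now study the converse. We need Dold's theorem \cite{Dold}: if $\Z/p$ acts freely on a finite $n$-connected complex and on a complex of dimension at most $n$, then there is no equivariant map from the first to the second.

\begin{lm}\label{l10}
Let $p$ be a prime, and let
\[
\emptyset\neq Y_0\subseteq D_1\subseteq Y_1\subseteq\ldots\subseteq D_{n+1}\subseteq Y_{n+1}
\]
be subcomplexes of $\X$, with every $D_k$ contractible. Suppose that $\Z/p$ acts on $Y_{n+1}$ through elements of $G$ and preserves every $Y_k$. Then it fixes a vertex of $Y_{n+1}$.
\end{lm}
\Proof
Let $E$ be the join of $n+2$ copies of $\Z/p$. It is an $n$-connected complex of dimension $n+1$ with a free action. Map its vertices equivariantly to $Y_0$. An equivariant map from the $k$-skeleton to $Y_k$ extends to an equivariant map from the $(k+1)$-skeleton to $Y_{k+1}$: extend it inside $D_{k+1}$ over one simplex of each orbit, and then translate. We obtain an equivariant map $E\to Y_{n+1}$. By Dold's theorem the action on $Y_{n+1}$ is not free, so it fixes a point, and hence a vertex. $\Box$

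\begin{theor}\label{t4}
A subgroup $H\subseteq\Aut A$ fixes a vertex of $\X$, and hence is conjugate to a subgroup of some $T_I$, in each of the following cases:
\begin{itemize}
\item[(1)] $H$ is finite and solvable;
\item[(2)] $F$ is algebraically closed, and $H$ has a normal subgroup $T$ such that $T$ is an algebraic torus acting rationally on $A$ and $H/T$ is finite and solvable;
\item[(3)] $H$ is bounded, and $\M$ is the variety of all nonassociative, all commutative, or all anticommutative algebras without unit.
\end{itemize}
\end{theor}
\Proof
The statement on conjugacy follows from the existence of a fixed vertex by Lemma \ref{l7}.

(1) Let $H'$ be a normal subgroup of prime index in $H$, and suppose that $H'$ fixes a vertex. By Theorem \ref{t1}, $\X^{H'}$ is contractible. Apply Lemma \ref{l10} to the action of $H/H'$, with all $Y_k$ and $D_k$ equal to $\X^{H'}$. We find that $H$ fixes a vertex. Now use induction on $|H|$.

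(2) By the argument in (1), it suffices to consider $H=T$. Let $\deg$ be the usual degree. Choose $N$ such that $\deg t(x_i)\leq N$ for all $t\in T$ and all $i$. Put
\[
\de_k=N^{n+1-k}\deg\quad(0\leq k\leq n+1),\qquad m=|\de_0|.
\]
By (\ref{f2}), $\de_{k+1}\leq t\de_k$ for all $t\in T$. Let $D_k$ be the full subcomplex on
\[
\{\eta\mid\eta\geq\de_k,\ |\eta|\leq m\}.
\]
It is contractible by Lemma \ref{l8}. The complexes $Y_k=\bigcup_{t\in T}tD_k$ are $T$-invariant. They satisfy $D_k\subseteq Y_k$, and $Y_k\subseteq D_{k+1}$ for $k\leq n$.

Let $E$ be the finite dimensional $T$-module generated by $A(\deg,m)$. Choose a one-parameter subgroup of $T$ which separates the characters occurring in $E$. For a sufficiently large prime $p$, its subgroup of $p$th roots of unity still separates them. So every subspace of $E$ invariant under this group $\Z/p$ is $T$-invariant.

By Lemma \ref{l10}, $\Z/p$ fixes a vertex $\eta=\deg_{f,w}$ of $Y_{n+1}$. We have $\eta\geq t\deg$ for some $t\in T$, and $w_i\leq m$ for all $i$. Hence the spaces $A(\eta,w_i)$ lie in $E$, and they are therefore $T$-invariant. Thus $\eta(t(f_i))\leq w_i$ for all $t\in T$ and all $i$. By (\ref{f2}), $T$ fixes $\eta$.

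(3) For a subspace $E\subseteq A$, let $E^2$ be the span of the products of two elements of $E$. The standard monomial bases \cite{Kurosh,Shirshov2} show that, in the three cases, multiplication identifies $A^2$ with $A\otimes A$, $S^2A$ and $\Lambda^2A$, respectively. Consequently,
\begin{equation}\label{f8}
(E\cap E')^2=E^2\cap (E')^2
\end{equation}
for all subspaces $E$ and $E'$.

Put $E_0=0$ and $E_{d+1}=V_n+E_d^2$. These finite dimensional spaces form an increasing sequence with union $A$, and $E_{d+1}\cap A^2=E_d^2$. Put
\[
W_d=\bigcap_{h\in H}h(E_d).
\]
The spaces $W_d$ are $H$-invariant. Their union is $A$, because $H$ is bounded. Each of these intersections equals a finite subintersection, and $A^2$ is $H$-invariant. So (\ref{f8}) gives
\begin{equation}\label{f9}
W_{d+1}\cap A^2=W_d^2.
\end{equation}

Choose $d_1\leq\ldots\leq d_n$ and $f_i\in W_{d_i}$ such that, for each $d$, the $f_i$ with $d_i\leq d$ give a basis of the image of $W_d$ in $A/A^2$. By (\ref{f9}), $W_d$ is spanned by these $f_i$ and $W_{d-1}^2$. By induction,
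\[
W_d\subseteq\sum_{d_i\leq d}Ff_i+\langle f_i\mid d_i<d\rangle.
\]
Thus the endomorphism $f=(f_1,\ldots,f_n)$ is surjective, and it is injective by the argument in Lemma \ref{l2}. Since $h(f_i)\in W_{d_i}$ for all $h\in H$, we get $f^{-1}Hf\subseteq T_I$, where $I=\{i\mid d_i<d_{i+1}\}$. This subgroup is bounded, so it fixes a vertex by Lemma \ref{l7}. $\Box$

\begin{co}\label{c3}
For the three varieties in Theorem \ref{t4}(3), the complex $\X^H$ is contractible if $H$ is bounded, and is empty otherwise.
\end{co}

A subgroup of $\Aut A$ is {\em linearizable} if it is conjugate to a subgroup of $GL_n(F)$.

\begin{co}\label{c4}
In every homogeneous Nielsen-Schreier variety, and in particular for free Lie algebras of any finite rank, the following are linearizable:
\begin{itemize}
\item[(1)] finite solvable subgroups of $\Aut A$ of order invertible in $F$;
\item[(2)] rational actions of tori, if $F$ is algebraically closed.
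\end{itemize}
For the three varieties in Theorem \ref{t4}(3), all finite subgroups of order invertible in $F$ are linearizable. So are all rational actions of reductive groups, if $F$ is algebraically closed of characteristic $0$.
\end{co}
\Proof
In each case the group $H$ fixes a vertex $\de$ by Theorem \ref{t4}, and the finite dimensional $H$-modules $A(\de,d)$ are completely reducible. For each $d\geq1$, choose an equivariant section of the projection of $A(\de,d)$ onto the component of degree $d$ of $Q(\gr_\de A)$. By Lemma \ref{l3}, linear bases of the images of these sections together form a basis of $A$. Its linear span is $H$-invariant. $\Box$

\smallskip

Equality (\ref{f8}) fails for Lie algebras because of the Jacobi identity, so the proof of Theorem \ref{t4}(3) does not apply to them. By the proof of Corollary \ref{c4}, the remaining part of the question in \cite{NU} on free Lie algebras in characteristic $0$ is equivalent to the following one, which we leave open: does every finite nonsolvable group of automorphisms fix a vertex of $\X$?

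\end{document}
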